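\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\BR}{\mathbb R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Ii}{\mathcal I}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\title[Fat Sierpi\'nski simplices]{Fat Sierpi\'nski simplices:\\ interior points near the volume threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ss_\la$ be the attractor of the $d+1$ homotheties of ratio $\la$ centred at the vertices of a simplex in $\BR^d$. It has zero volume if $(d+1)\la^d<1$, and it fills the simplex if $\la\ge d/(d+1)$. Broomhead, Montaldi and Sidorov asked what happens in between.

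We show that $\Ss_\la$ has nonempty interior for almost every $\la$ with $(d+1)\la^d>\kappa_d$, where $\kappa_d$ is explicit and $\kappa_d\to1$ as $d\to\infty$. Thus volume is asymptotically the only obstruction to interior points for typical $\la$. We also show that for large $d$ the interior is nonempty for every $\la$ with $\la^d\ge d^{-1/20}$.
\end{abstract}

\maketitle

\section*{Introduction and Summary}

A self-similar set cannot have interior points unless the volumes of its pieces add up to at least its own. When the pieces overlap, it is hard to tell how far this condition is from being sufficient. A basic test case is the iterated function system (IFS)
\[
f_i(\mathbf x)=\la\mathbf x+(1-\la)\mathbf p_i,\qquad i=0,\dots,d,
\]
where the $\mathbf p_i$ are the vertices of a simplex in $\BR^d$. Its attractor $\Ss_\la$ is the \emph{fat Sierpi\'nski simplex}. Since all simplices are affinely equivalent, $\la$ is the only parameter.

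Broomhead, Montaldi and Sidorov \cite{BMS} observed that $\Ss_\la$ is null for $\la<(d+1)^{-1/d}$ and has no holes for $\la\ge d/(d+1)$. They left open the range
\begin{equation}\label{eq:range}
(d+1)^{-1/d}<\la<\frac d{d+1}.\tag{$*$}
\end{equation}
In high dimension this range is wide: the total volume factor $(d+1)\la^d$ runs from $1$ to about $d/e$.

Most subsequent work concerns the plane, where the dimension and the area are now well understood for typical $\la$. After results of Jordan \cite{J} and of Jordan and Pollicott \cite{JP}, Hochman \cite{H2} found the dimension, and Shmerkin and Solomyak \cite{SS} proved that the area is positive for $\la>1/\sqrt3$, both outside a zero-dimensional set of parameters. Interior points are more elusive. They were found in \cite{BMS} for $\la\ge0.6478$, and by Plante \cite{Pl} on some further intervals, the lowest starting at $0.6439$. The criteria of Feng and Feng \cite{FF} use random translations and a much stronger volume condition, so they do not apply.

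The main result of this paper (Theorem~\ref{thm:main}) is that in every dimension $\Ss_\la$ has nonempty interior for almost every $\la$ with
\[
(d+1)\la^d>\kappa_d,\qquad\text{where}\quad \kappa_d=1+O(1/\log d).
\]
This covers all of \eqref{eq:range} except for a proportion $O(1/\log^2d)$. For each $d\le6$ it covers more than $90\%$ (Table~\ref{table1}). Our second result (Theorem~\ref{thm:every}) has no exceptional parameters: for large $d$ the interior is nonempty whenever $\la^d\ge d^{-1/20}$. We do not reach the exact threshold $\kappa_d=1$ in any fixed dimension.

The difficulty is that one parameter has to control all the points of a $d$-dimensional ball. We deal with the coordinates one at a time, each on a much longer time scale than the one before. For a single coordinate we use a pair of digit strings of nearly equal value, whose difference varies with $\la$. A point can be lost only if both alternatives lose it. This squares the measure of the bad set, while the number of digits involved grows by a factor smaller than two. After several such steps the bad set is empty.

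Several ingredients have earlier sources. Balancing the entropy of a projection against that of its fibres is the approach of \cite{JP} to positive area; our planar threshold is their constant $0.585\ldots$. Setting aside sparse digits to obtain Fourier decay is due to Shmerkin \cite{Sh}. Finding a recurrent set by excluding parameters goes back to Moreira and Yoccoz \cite{MY}. Squaring the density of an uncovered set by a random translation is a familiar device for covering codes \cite{DP}.

The paper is organized as follows. Section~\ref{sec:ifs} introduces coordinates, states the main theorem and estimates $\kappa_d$. Section~\ref{sec:typical} lists the known facts that we use. Section~\ref{sec:one} treats one coordinate, and Section~\ref{sec:all} completes the proof. Section~\ref{sec:every} contains the result for all parameters, and Section~\ref{sec:final} some remarks and questions.

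\section{The iterated function system}\label{sec:ifs}

We call the nonnegative integers \emph{positions}, and for a set $A$ of positions we write $A(\la)=\sum_{j\in A}\la^j$. The point with address $(\e_j)_{j\ge0}$ has barycentric coordinates $(1-\la)A_k(\la)$, where $A_k=\{j:\e_j=k\}$. Dropping the zeroth coordinate and the factor $1-\la$, we obtain
\begin{equation}\label{eq:S}
\Ss_\la=\bigl\{(A_1(\la),\dots,A_d(\la)) : A_1,\dots,A_d\text{ are pairwise disjoint}\bigr\}.
\end{equation}
So the coordinates compete for positions.

Let $H(q)=-q\log q-(1-q)\log(1-q)$. Put $q_1=1/2$ and $h_1=\log2$. For $k\ge2$ define $q_k\in(0,1/2)$ and $h_k$ by
\[
h_k=H(q_k)=(1-q_k)h_{k-1}.
\]
Finally, put $\la_d=e^{-h_d}$ and $\kappa_d=(d+1)\la_d^d$.

\begin{thm}\label{thm:main}
Let $d\ge2$. For Lebesgue almost every $\la\in(\la_d,1)$ the set $\Ss_\la$ has nonempty interior.
\end{thm}

The numbers $q_k$ describe the following \emph{balanced allocation}. Independently for each position, give it to coordinate $d$ with probability $q_d$; failing that, give it to coordinate $d-1$ with probability $q_{d-1}$; and so on down to coordinate $1$. A position is still free on reaching coordinate $k$ with probability $\prod_{i>k}(1-q_i)=h_d/h_k$. Hence for every $k$ the entropy of $A_k$, given $A_{k+1},\dots,A_d$, equals $h_d$ per position.

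\begin{prop}
We have $\kappa_d\le1+O(1/\log d)$.
\end{prop}

\begin{proof}
Put $\ell_k=H(q_k)/q_k$. Since $q_k$ decreases, $\ell_k$ increases. The recursion reads $1/h_k=1/h_{k-1}+1/\ell_k$, with $1/h_1=2/\ell_1$. Therefore $1/q_k=\ell_k/h_k\ge k$, and
\[
\ell_k\ge\log(1/q_k)+1-q_k\ge\log k+1-1/k.
\]
It follows that
\[
\frac1{h_d}\le\int_2^d\frac{dt}{1+\log t}+O(1)=\frac d{\log d}\Bigl(1+O\bigl(\log^{-2}d\bigr)\Bigr),
\]
so $dh_d\ge\log d-O(1/\log d)$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
$d$ & $(d+1)^{-1/d}$ & $\la_d$ & $d/(d+1)$ & $\kappa_d$\\ \hline
2 & 0.5774 & 0.5852 & 0.6667 & 1.028\\
3 & 0.6300 & 0.6392 & 0.7500 & 1.045\\
4 & 0.6687 & 0.6779 & 0.8000 & 1.056\\
5 & 0.6988 & 0.7075 & 0.8333 & 1.063\\
6 & 0.7230 & 0.7310 & 0.8571 & 1.068
\end{tabular}
\medskip
\caption{The threshold $\la_d$ and the ends of the range \eqref{eq:range}.}\label{table1}
\end{table}

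\section{Typical parameters}\label{sec:typical}

We use four known results. We write $|E|$ for Lebesgue measure.

\begin{thm}[Hochman {\cite[proof of Theorem 1.9]{H1}}]\label{thm:sep}
For almost every $\la\in(1/2,1)$ there is $c>0$ such that, for infinitely many $N$, every nonzero polynomial of degree less than $N$ with coefficients $0,\pm1$ has modulus at least $c^N$ at $\la$.
\end{thm}

\begin{thm}[Saglietti, Shmerkin, Solomyak {\cite[Section 1, Theorem 1.3]{SSS}}]\label{thm:SSS}
Let $0<\theta<1$, and let $\pi_0,\pi_1,\dots$ be independent, identically distributed choices from a finite list of finitely supported probability measures on $\BR$. Given these, let $\mu$ be the law of $\sum_l\theta^l\xi_l$, where the $\xi_l$ are independent with laws $\pi_l$. Suppose that for some $c>0$ and infinitely many $N$, distinct digit strings always give sums $\sum_{l<N}\theta^l\xi_l$ at least $c^N$ apart. If the mean entropy of $\pi_0$ exceeds $\log(1/\theta)$, then almost surely $\mu$ has local dimension $1$ at $\mu$-almost every point.
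\end{thm}

\begin{thm}[Erd\H os, Kahane; see {\cite[Section 2]{Sh}}]\label{thm:EK}
For almost every $\theta\in(0,1)$ there is $\delta>0$ such that
$\prod_{j\ge0}\bigl|\frac23+\frac13e^{2\pi i\theta^j\xi}\bigr|=O(|\xi|^{-\delta})$.
\end{thm}

\begin{thm}[Schmeling \cite{Sch}]\label{thm:Sch}
For almost every $\la\in(1/2,1)$ the orbit of $1$ under $x\mapsto x/\la \bmod 1$ is dense in $[0,1]$.
\end{thm}

The last result supplies our two strings of nearly equal value.

\begin{lemma}\label{lem:switch}
Let $\La\subset(1/2,1)$ have positive measure and let $\tau_0>0$. There are an integer $m$, a set $V\subset\{1,\dots,m-1\}$ and a compact interval $J_0\subset(1/2,1)$ with $|J_0\cap\La|>0$ on which the function $\tau(\la)=\la^{-m}(1-V(\la))$ satisfies
\begin{equation}\label{eq:tau}
|\tau|\le\tau_0,\qquad \tau'\le-1-(1-\la)^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Take a density point of $\La$ to which Theorem~\ref{thm:Sch} applies, and let $V$ record the first $m-1$ digits of its greedy expansion of $1$. Then $\la\tau(\la)$ is the $(m-1)$st point of the orbit of $1$. So $|\tau|<\tau_0$ at this parameter for arbitrarily large $m$. Since $1\in V$, we have $\tau'\le-\la^{-m}+m|\tau|/\la$. Take $m$ large and $J_0$ small.
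\end{proof}

We call the pair of sets $\{0\}$, $V$ the \emph{switch}. It occupies $m$ consecutive positions.

For a real random variable $X$ with law $\nu$, put $\Cc(X,r)=\sup_x\mathbb P(|X-x|\le r)$. We recall the standard inequalities of Esseen (see \cite[Chapter III]{Pe}), with an absolute constant $C$:
\begin{equation}\label{eq:esseen}
\Cc(X,r)\le Cr\int_{|\xi|\le1/r}|\hat\nu(\xi)|\,d\xi,\qquad
r\int_{|\xi|\le1/r}|\hat\nu(\xi)|^2\,d\xi\le C\,\Cc(X,r).
\end{equation}

\section{Covering one coordinate}\label{sec:one}

In this section and the next, all parameters lie in a fixed compact subinterval of $(1/2,1)$, and $b$ is an integer with $b\ge2+1/(1-\la)$ on it. Fix $\ga\in(0,1)$ and $C_1>0$.

\begin{Def}
A \emph{rule} of length $n$ is a probability measure on the subsets of $[0,n-m)$. A finite family of rules is \emph{smooth} at $\la$ if the following holds for every $j\ge1$. Whenever $A_0,\dots,A_{j-1}$ are independent random sets, each drawn from some rule of the family, the law $\nu$ of $\sum_{l<j}\la^{ln}A_l(\la)$ satisfies
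\begin{equation}\label{eq:smooth}
\int_{|\xi|\le\la^{-(1+\ga)jn}}|\hat\nu(\xi)|^2(1+|\xi|)^\ga\,d\xi\le C_1.
\end{equation}
\end{Def}

Divide the positions into \emph{periods} of length $n$, and into \emph{blocks} of length $P$, a multiple of $n$. Suppose that a rule is assigned to each period. A set of positions is \emph{admissible} if it consists of a set from the support of the rule in each period, together with one of the two sets of the switch in the last $m$ positions of each block.

\begin{prop}\label{prop:one}
There is $\tau_0>0$, depending only on $\ga$, $C_1$ and $b$, with the following property. Take a switch satisfying \eqref{eq:tau} on $J_0$, a family of rules that is smooth at every point of $\La\subset J_0$, and $\e>0$. Then there are integers $T,K$ with $2(T+1)\le\e K$ for which the following holds.

Let $P$ be a large multiple of $n$, let $J\subset J_0$ be an interval of length $1/P$, and assign rules to the periods of the first $T$ blocks. Then there are bounded sets $G(\la)$, $\la\in\La\cap J$, each containing an interval, such that for every assignment of rules to the remaining periods of $[0,KP)$,
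\begin{equation}\label{eq:cover}
G(\la)\subset\bigcup_{B\subset[0,KP)\text{ admissible}}\bigl(B(\la)+\la^{KP}G(\la)\bigr)
\end{equation}
for all $\la\in\La\cap J$ outside a set of measure $o(|J|)$. The exceptional set may depend on the assignment, but the bound is uniform as $P\to\infty$.
\end{prop}

The rest of the section is the proof. The integer $K$ will be fixed before $P\to\infty$. Constants $C,c>0$ may depend on $K$ and on the switch, but not on $P$, $J$, $\la$ or the assignment. Put $\rho=(\min J)^P$. As $|J|=1/P$, we have $\la^{jP}\asymp\rho^j$ on $J$ for bounded $j$. Extend the assignment periodically, with period $KP$.

\subsection*{A Markov chain}

Let $\pi_t$ be the law of the random set $A\subset[0,P-m)$ produced by the rules of block $t$, and let $\nu_t$ be the law of $A(\la)$. In the units of the next block, the two sets of the switch have the values
\[
e_0=\la^{-m},\qquad e_1=\la^{-m}V(\la),\qquad e_0-e_1=\tau(\la).
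\]

Fix a smooth probability density $\varphi$ supported in $[-1,1]$. Put $r=\rho^{\ga/4}$, $\varphi_r=r^{-1}\varphi(\cdot/r)$ and $c_0=1/(4b)$. Fix a smooth $\chi:\BR\to[0,1]$ equal to $0$ on $(-\infty,c_0/2]$ and to $1$ on $[c_0,\infty)$. Define
\[
u_t=\nu_t*\varphi_r,\qquad w_t(y)=\chi\bigl(u_t(y-e_0)\bigr)\,\chi\bigl(u_t(y-e_1)\bigr),
\]
\[
Z_t(x)=\la^{-P}\int w_{t+1}\bigl(\la^{-P}(x-z)\bigr)\,d\nu_t(z).
\]

\begin{lemma}\label{lem:mix}
If $\tau_0$ is small enough, there is $c_1>0$ such that for $\la\in\La\cap J$ and large $P$,
\[
\int w_t\ge c_1,\qquad \Bigl\|Z_t-\Bigl(\int w_{t+1}\Bigr)u_t\Bigr\|_2^2\le C\rho^{\ga^2/4}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:smooth} and Plancherel's theorem,
\[
\|u_t\|_2\le C',\qquad \|u_t(\cdot-e_0)-u_t(\cdot-e_1)\|_2^2\le C'\tau_0^\ga+o(1),
\]
where $C'$ depends only on $\ga$ and $C_1$. Here the frequencies beyond $\la^{-(1+\ga)P}$ contribute $o(1)$, by the decay of $\hat\varphi$. The density $u_t$ is supported in an interval of length $b$, so at least half of its mass lies where $u_t\ge2c_0$. That set therefore has measure at least $(2C')^{-2}$. For small $\tau_0$, Chebyshev's inequality shows that $w_t=1$ on a set of at least half this measure.

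The Fourier transform of $Z_t-(\int w_{t+1})u_t$ is $\hat\nu_t(\xi)$ times
\[
\hat w_{t+1}(\la^P\xi)-\hat w_{t+1}(0)\hat\varphi(r\xi)=O\bigl(\min(1,r|\xi|)\bigr).
\]
By \eqref{eq:smooth}, the frequencies $|\xi|\le\la^{-(1+\ga)P}$ contribute $O(r^\ga)$ to its squared norm. The $N$th derivative of $w_{t+1}$ is $O_N(r^{-2N})$, so $|\hat w_{t+1}(\zeta)|\le C_N(\rho^{\ga/2}|\zeta|)^{-N}$. Hence the remaining frequencies contribute less than any power of $\rho$.
\end{proof}

Define the bounded sets
\[
U_t=\{x:u_t(x)>c_0/2\},\qquad D_t=\{x\in U_t:Z_t(x)<c_0c_1/16\}.
\]
The chain stops if at time $t$ it is in $D_t$. From $x\in U_t\setminus D_t$ it first chooses a set $A$ with probability
\[
\frac{\pi_t(A)\,w_{t+1}(y)}{\la^PZ_t(x)},\qquad\text{where } y=\la^{-P}(x-A(\la)).
\]
It then moves to $y-e_0$ or $y-e_1$, with probability $1/2$ each. Both points lie in $U_{t+1}$. We call $y$ the \emph{fork} at time $t+1$.

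A \emph{path} $\om$ from time $s$ to time $t$ is a choice of a set $A_l$ and of $\sigma_l\in\{0,1\}$ for each $s\le l<t$. Its weight and value are
\[
\pi(\om)=\prod_l\frac{\pi_l(A_l)}2,\qquad \om(\la)=\sum_l\la^{(l-s)P}\bigl(A_l(\la)+\la^Pe_{\sigma_l}\bigr).
\]
The value is a polynomial with coefficients $0,1$. The path takes $x$ to the endpoint $\la^{-(t-s)P}(x-\om(\la))$. The operator
\[
\Ll_{s,t}F(x)=\la^{-(t-s)P}\sum_\om\pi(\om)\,F\bigl(\la^{-(t-s)P}(x-\om(\la))\bigr)
\]
preserves integrals. We shall use two immediate facts.
\begin{enumerate}
\item[(P1)] The chain follows $\om$ with probability at most $C\rho^{-(t-s)}\pi(\om)$.
\item[(P2)] If the endpoint is $O(1)$ and $P$ is large, then moving $\la$ and $x$ by at most $\rho^{M+t-s+1}$ moves the endpoint by less than $\rho^M$.
\end{enumerate}

\subsection*{Thin sets}

For $M\ge1$ let $\Ii_M$ be the dyadic partition of $J$ into equal cells of length in $(\rho^M/2,\rho^M]$. These partitions are nested. For $B\subset(\La\cap J)\times\BR$ let $B(\la)$ be its slice at $\la$. For $I\in\Ii_M$ let $B[I]$ be the $\rho^M$-neighbourhood of $\bigcup_{\la\in I}B(\la)$.

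\begin{Def}
The set $B$ is \emph{$(M,\eta)$-thin} if $|B[I]|\le\eta$ for every $I\in\Ii_M$.
\end{Def}

In particular, an $(M,\rho^M)$-thin set is empty. We regard $U_t$ and $D_t$ as subsets of $(\La\cap J)\times\BR$.

\begin{lemma}\label{lem:dead}
The set $D_t$ is $(M,C\rho^{\ga^2/4})$-thin for every $M\ge4$.
\end{lemma}

\begin{proof}
For large $P$, the functions $u_t$ and $Z_t$ are $\rho^{-3}$-Lipschitz in $(\la,x)$. Hence, for any one $\la\in I\cap\La$, we have $u_t\ge c_0/4$ and $Z_t\le c_0c_1/8$ on $D_t[I]$. Apply Lemma~\ref{lem:mix} and Chebyshev's inequality.
\end{proof}

The next lemma is the key step. The measure is almost squared, while $M$ grows by a factor less than $2$.

\begin{lemma}\label{lem:square}
Let $M\ge48/\ga$, $L=\lfloor M/(1+\ga/2)\rfloor$ and $L\le t\le K$. Let $B\subset U_t$ be $(M,\eta)$-thin. Let $B'\subset U_{t-L}$ consist of those $(\la,x)$ for which the chain started from $x$ at time $t-L$ lies in $B(\la)$ at time $t$ with probability greater than $3\cdot2^{-\ga M/8}$. After a set of parameters of measure at most $C\eta^{\ga/8}|J|$ is removed, $B'$ is $(M+L+1,\eta^{2-\ga/8})$-thin.
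\end{lemma}

\begin{proof}
Put $s=t-L$, $L_0=\lceil M/(1+\ga)\rceil$ and $\theta=2^{-\ga M/8}$. Then $L-L_0\ge\ga M/8$. For $s<l\le t-L_0$, call a fork $y$ at time $l$ \emph{heavy} if from each of $y-e_0$ and $y-e_1$ the chain reaches $B(\la)$ at time $t$ with probability at least $\theta$.

Let $a_l$ be the supremum, over starting points at time $l$, of the probability of reaching $B(\la)$ at time $t$ without meeting a later heavy fork. At a fork that is not heavy, one of the two branches contributes less than $\theta$. Hence $a_{l-1}\le(a_l+\theta)/2$, which gives $a_s\le2^{-(L-L_0)}+\theta\le2\theta$. So from any $x\in B'(\la)$ the chain meets a heavy fork with probability at least $\theta$.

Fix $I\in\Ii_M$ meeting $\La$ and put $E=B[I]$. For every $\la\in I$ put $F_l=\Ll_{l,t}1_E$ and
\[
\Phi(\la,x)=\sum_{s<l\le t-L_0}\la^{-(l-s)P}\sum_\om\pi(\om)\,F_l(y_\om-e_0)\,F_l(y_\om-e_1).
\]
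Here $\om$ runs over the paths from $s$ to $l$, and $y_\om$ is the last fork of $\om$ started at $x$. Let $I'\subset I$ be a cell of $\Ii_{M+L+1}$. By (P2), a path that ends in $B(\la)$ still ends in $E$ when $\la$ moves within $I'$ and $x$ moves by at most $\rho^{M+L+1}$. Together with (P1) and the previous paragraph, this gives
\begin{equation}\label{eq:Phi}
\Phi\ge c\quad\text{on }I'\times B'[I'].
\end{equation}

We claim that
\begin{equation}\label{eq:pair}
\int_I\int\Phi(\la,x)\,dx\,d\la\le C\eta^2|I|.
\end{equation}
Fix $l$ and put $j=t-l$, so that $j\le M\le(1+\ga)j$. With $a(v)=|E\cap(E-v)|$, the $l$th term of $\Phi$ has $x$-integral
\[
\int F_l(y-e_0)F_l(y-e_1)\,dy=\la^{-jP}\sum_{\om,\om'}\pi(\om)\pi(\om')\,a\bigl(\la^{-jP}W(\la)\bigr).
\]
Now $\om,\om'$ are paths from $l$ to $t$, and $W=\tau+\om-\om'$. By \eqref{eq:tau} we have $-C\le W'\le-1$.

If a term of this sum is nonzero somewhere on $I$, then $|W|\le C\rho^j$ throughout $I$, because $E$ is bounded and $|I|\le\rho^j$. In that case $v=\la^{-jP}W(\la)$ is monotone on $I$, with derivative of size $\asymp\rho^{-j}$. Fix $\la_I\in I\cap\La$. Changing variables from $\la$ to $v$, we obtain
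\[
\int_Ia\bigl(\la^{-jP}W(\la)\bigr)\,d\la\le C\rho^j\int a(v)\,1\bigl\{|W(\la_I)-\la_I^{jP}v|\le C\rho^M\bigr\}\,dv.
\]

Now choose $\om,\om'$ independently according to $\pi$. The characteristic function of $W(\la_I)$ has modulus at most $|\hat\nu|^2$, where $\nu$ is the law given by the rules in these $j$ blocks. Since $M\le(1+\ga)j$, the estimates \eqref{eq:esseen} and \eqref{eq:smooth} show that the indicator has mean at most $C\rho^M$, for every $v$. As $\int a=|E|^2\le\eta^2$, this proves \eqref{eq:pair}.

By \eqref{eq:Phi} and \eqref{eq:pair}, $\sum_{I'}|I'|\,|B'[I']|\le C\eta^2|J|$. It remains to remove the cells $I'$ with $|B'[I']|>\eta^{2-\ga/8}$.
\end{proof}

Put $\alpha=\ga^2/5$.

\begin{cor}\label{cor:kill}
There is an integer $N=N(\ga)$ such that the following holds for all sufficiently large $M$, depending only on $\ga$. Let $M^N\le t\le K$, and let $B\subset U_t$ be $(M,\rho^\alpha)$-thin. Then for $\la\in\La\cap J$ outside a set of measure $o(|J|)$, and for every starting point at time $0$, the chain lies in $B(\la)$ at time $t$ with probability at most $2^{-\ga M/9}$.
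\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:square} repeatedly. The $k$th set obtained is $(M_k,\rho^{\alpha(2-\ga/8)^k})$-thin, where
\[
(3/2)^kM\le M_k\le(2-\ga/4)^kM.
\]
It is therefore empty for some $k=O_\ga(\log M)$. Up to that point we have gone back fewer than $M_k\le M^N$ steps in time, and removed parameters of total measure at most $C\rho^{\alpha\ga/8}|J|$. By the Markov property, the probability in question is at most $\sum_k3\cdot2^{-\ga M_k/8}\le2^{-\ga M/9}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Choose $M$ large and put
\[
T=M^N+2,\qquad M^*=M^N+M+1,\qquad K=\max\bigl\{(M^*)^N,\lceil2(T+1)/\e\rceil\bigr\}.
\]
Since $K$ is polynomial in $M$, we may assume that $K2^{-\ga M/9}<1/2$.

Let $G(\la)$ be the set of $x\in U_0(\la)$ from which the chain stops at some time $t\le M^N$ with probability at most $1/4$. It depends only on the rules in the first $T$ blocks. Put $B^*=U_0\setminus G$.

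Let $I^*\in\Ii_{M^*}$ be contained in $I\in\Ii_M$. By (P1) and (P2), for any $\la\in I^*$,
\[
\sum_{t\le M^N}\Ll_{0,t}1_{D_t[I]}\ge c\quad\text{on }B^*[I^*].
\]
Integrating and using Lemma~\ref{lem:dead}, we see that $B^*$ is $(M^*,\rho^\alpha)$-thin for large $P$. Each $B^*[I^*]$ is a finite union of intervals, while $U_0(\la)$ is open and has measure at least $c_1$. Hence $G(\la)$ contains an interval.

By periodicity, $U_K=U_0$. Apply Corollary~\ref{cor:kill} to $D_t$ for $M^N<t<K$, and to $B^*$ at time $K$. Outside a set of parameters of measure $o(|J|)$, the chain started in $G(\la)$ stops before time $K$ or ends in $B^*(\la)$ with probability at most $1/4+K2^{-\ga M/9}<1$. So some path leads back to $G(\la)$, which is \eqref{eq:cover}.
\end{proof}

\section{Covering all the coordinates}\label{sec:all}

We shall apply Proposition~\ref{prop:one} to coordinates $1,2,\dots,d$ in turn. The rules for coordinate $k$ depend on the positions taken by coordinates $k+1,\dots,d$. We must discard the configurations of those coordinates for which the proposition fails, and yet leave them enough choice.

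\begin{Def}
A \emph{pattern} of length $n$ for coordinates $k,\dots,d$ is a tuple $(A_k,\dots,A_d)$ of disjoint subsets of $[0,n)$. A random pattern is \emph{$(C,\e)$-diffuse} at $\la$ if for each $i$, conditionally on any possible value of $(A_{i+1},\dots,A_d)$,
\[
\Cc(A_i(\la),b\la^n)\le\la^{(1-\e)n},\qquad \Cc(A_i(\la),r)\le Cr^{1-\e}\quad(\la^n\le r\le1).
\]
A \emph{pruning} of a random pattern is obtained by drawing $A_d,A_{d-1},\dots,A_k$ in turn, each from its original conditional law restricted to an event of conditional probability at least $1/2$.
\end{Def}

\begin{lemma}\label{lem:prune}
If a random pattern lies in a set $\Gamma$ with probability at least $1-2^{-d}$, then it has a pruning supported in $\Gamma$.
\end{lemma}

\begin{proof}
Put $\Gamma_k=\Gamma$. Let $\Gamma_{i+1}$ consist of those $(A_{i+1},\dots,A_d)$ given which $\Gamma_i$ has probability at least $1/2$. The probability of the complement at most doubles at each step, so $\Gamma_d$ has probability at least $1/2$. Draw the sets so as to stay in $\Gamma_d,\Gamma_{d-1},\dots,\Gamma_k$.
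\end{proof}

\begin{lemma}\label{lem:concat}
Concatenate $j$ independent copies of a $(C,\e)$-diffuse pattern of length $n$, where $\e<1/3$.
\begin{enumerate}
\item[(i)] Conditionally on the coordinates after $i$, the result satisfies $\Cc(A_i(\la),r)\le Cr^{1-\e}$ for $\la^{jn}\le r\le1$.
\item[(ii)] If $j$ is large, then any pruning of the result, followed by a fixed pattern of length at most $\e jn$, is $(2C,3\e)$-diffuse.
\end{enumerate}
\end{lemma}

\begin{proof}
For independent $X_1,X_2$ with $0\le X_2\le b-1$, and for $r\le1$,
\[
\Cc(X_1+\la^nX_2,\la^nr)\le\Cc(X_1,b\la^n)\,\Cc(X_2,r).
\]
Iterating this gives (i). Pruning at most doubles the bound. If $n'\le(1+\e)jn$ is the new length, we obtain $\Cc(A_i(\la),r)\le2Cr^{1-2\e}$ for $\la^{n'}\le r\le1$. Thus $\Cc(A_i(\la),b\la^{n'})\le2bC\la^{(1-2\e)n'}$, which is at most $\la^{(1-3\e)n'}$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
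The set of $\la$ for which $\Ss_\la$ has empty interior is Borel. Suppose that it meets a compact subinterval of $(\la_d,1)$ in a set $\La$ of positive measure. We shall repeatedly replace $\La$ by a subset of positive measure. In particular, any choice from a countable set can be made independent of $\la\in\La$.

\medskip
\noindent\textbf{Step 1: a diffuse pattern.}
Choose $g>d$ with $(1-d/g)h_d>\log(1/\la)$ on $\La$. The positions congruent to $k$ modulo $g$ will be set aside for coordinate $k$, for $1\le k\le d$. We may assume that Theorem~\ref{thm:sep} holds on $\La$, and that Theorem~\ref{thm:EK} holds for $\theta=\la^g$ with uniform constants and exponent $\delta$. Choose $\ga\in(0,1)$ and $\e_0>0$ so small that, with $\e_1=3^{d+1}\e_0$,
\begin{equation}\label{eq:small}
\e_1<1/3,\qquad \e_1+2\ga<\delta,\qquad (\ga+\e_0)\log3\le\tfrac12\delta\log(1/\la)\quad(\la\in\La).
\end{equation}

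Distribute all the other positions by the balanced allocation of Section~\ref{sec:ifs}. Group the positions into runs of length $g$. Given $A_{i+1},\dots,A_d$, the law of $A_i(\la)$ is then a measure of the kind in Theorem~\ref{thm:SSS}, with $\theta=\la^g$ and mean entropy $(g-d)h_d>\log(1/\theta)$. So it almost surely has local dimension $1$.

Truncate the allocation to $[0,n_0)$, where $n_0$ is a large multiple of $g$. With probability at least $1-2^{-d}$, the resulting pattern has the following property for every $i$: the conditional law of $A_i(\la)$ gives mass at most $\frac12\la^{(1-\e_0)n_0}$ to the $2b\la^{n_0}$-neighbourhood of its actual value. Prune to this event by Lemma~\ref{lem:prune}. After shrinking $\La$, we have one random pattern of length $n_0$ that is $(C_0,\e_0)$-diffuse at every $\la\in\La$, for some $C_0$.

\medskip
\noindent\textbf{Step 2: smooth rules.}
Suppose for the moment that we are given $m$ and a multiple $n_1$ of $g$ with $m\le\e_0(n_1-m)$. Call the $m$ positions preceding each positive multiple of $n_1$ a \emph{gap}. Let $R_k$ be the set of positions congruent to $k$ modulo $g$ that lie in no gap. Call a pattern \emph{proper} if its length is a multiple of $n_1$ and it avoids the gaps and all of $R_1,\dots,R_d$.

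A proper random pattern of length $n$ for coordinates $k,\dots,d$ defines a family of rules, one for each possible value of $(A_{k+1},\dots,A_d)$. Namely, draw $A_k$ from its conditional law, and add each element of $R_k\cap[0,n)$ independently with probability $1/3$.

We claim that if the pattern is $(2^{d+1}C_0,\e_1)$-diffuse on $\La$, then this family is smooth on $\La$, with a constant $C_1$ that does not depend on $m$, $n_1$ or $n$.

Consider $j$ periods, and a frequency $|\xi|=\la^{-s}$ with $0\le s\le(1+\ga)jn$. The digits in $R_k$ contribute to $\hat\nu(\xi)$ a subproduct of the product in Theorem~\ref{thm:EK}, evaluated at $\la^k\xi$. Among the positions below $s$, at most $(\ga+\e_0)s+1$ factors are missing, and each has modulus at least $1/3$. The factors from position $s$ onwards have a product bounded away from zero. By \eqref{eq:small}, the subproduct is $O(|\xi|^{-\delta/2})$.

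For the remaining digits we use \eqref{eq:esseen}, together with Lemma~\ref{lem:concat}(i) at radius $R^{-1/(1+\ga)}$. For $1\le R\le\la^{-(1+\ga)jn}$ this gives
\[
\int_{R/2\le|\xi|\le R}|\hat\nu(\xi)|^2\,d\xi=O\bigl(R^{-\delta}\cdot R\cdot R^{-(1-\e_1)/(1+\ga)}\bigr)=O\bigl(R^{-\delta+\e_1+\ga}\bigr).
\]
Summing over dyadic ranges and using \eqref{eq:small} proves the claim.

Now take $\tau_0$ from Proposition~\ref{prop:one} for these $\ga$ and $C_1$. Take $m$, the switch and $J_0$ from Lemma~\ref{lem:switch}, and replace $\La$ by $\La\cap J_0$. Concatenate many independent copies of the pattern from Step~1, append $gm$ empty positions, and let $n_1$ be the total length. We obtain a proper random pattern which is $(2C_0,3\e_0)$-diffuse by Lemma~\ref{lem:concat}(ii).

\medskip
\noindent\textbf{Step 3: induction on the coordinates.}
We show that for $k=1,\dots,d+1$, after shrinking $\La$, there are a proper random pattern $\mathbf A$ of some length $n$ and a fixed proper pattern $\mathbf v$ of some length $n'$, both for coordinates $k,\dots,d$, such that for every $\la\in\La$:
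\begin{enumerate}
\item[(a)] $\mathbf A$ is $(2^kC_0,3^k\e_0)$-diffuse.
\item[(b)] There is an open box in $\BR^{k-1}$ with the following property. Let $\mathbf v$ be followed by any infinite sequence of possible values of $\mathbf A$. Then every point of the box equals $(B_1(\la),\dots,B_{k-1}(\la))$ for some disjoint sets $B_1,\dots,B_{k-1}$. These sets avoid the positions of the sequence, the sets $R_k,\dots,R_d$, and the gaps preceding the positions $n'+ln$, $l\ge1$.
\end{enumerate}
For $k=1$ this is Step~2, with $n'=0$. For $k=d+1$, statement (b) and \eqref{eq:S} show that $\Ss_\la$ contains a box, which is the desired contradiction.

Assume the statement for some $k\le d$. By Step~2, Proposition~\ref{prop:one} applies to the rules defined by $\mathbf A$. Use it with $\e=\e_0$ and a large $P\ge2n$. By the Lebesgue density theorem we can choose $J$ with $|J\cap\La|\ge|J|/2$.

Write $\mathbf A'=(A_{k+1},\dots,A_d)$. Let $\mathbf z$ be a fixed concatenation of possible values of $\mathbf A'$, of length $TP+n$. Fill the rest of $[0,KP)$ with a concatenation $\mathbf Y$ of independent copies of $\mathbf A'$. Each value of $\mathbf Y$ gives an assignment of rules to $[0,KP)$, and the sets $G(\la)$ do not depend on it.

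By Fubini's theorem, for all $\la\in\La\cap J$ outside a set of measure $o(|J|)$, the set $\Gamma$ of values of $\mathbf Y$ for which \eqref{eq:cover} holds has probability at least $1-2^{-d}$. Shrink $\La$ so that $\Gamma$ is independent of $\la$, and prune $\mathbf Y$ to $\Gamma$.

The new random pattern is the pruned $\mathbf Y$ followed by $\mathbf z$. The new fixed pattern is $\mathbf v$, without its $k$th coordinate $v_k$, followed by $\mathbf z$. Since $2(T+1)\le\e_0K$, Lemma~\ref{lem:concat}(ii) gives (a).

To check (b), note that from position $n'$ onwards any of the new sequences reads
\[
\mathbf z\,\mathbf Y_1\,\mathbf z\,\mathbf Y_2\cdots,\qquad \mathbf Y_l\in\Gamma.
\]
Iterating \eqref{eq:cover}, we write any point of $v_k(\la)+\la^{n'}G(\la)$ as $B_k(\la)$. Here $B_k$ consists of three parts:
\begin{itemize}
\item positions that complete the new sequence to one of the old sequences;
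\item elements of $R_k$;
\item switches in the gaps preceding the positions $n'+lP$, $l\ge1$.
\end{itemize}
The induction hypothesis then supplies $B_1,\dots,B_{k-1}$, disjoint from all three parts. The gaps that must now be avoided precede the positions $n'+TP+n+lKP$. The sets $B_1,\dots,B_{k-1}$ avoid them by hypothesis, and $B_k$ avoids them because $P$ does not divide $n$. As $G(\la)$ contains an interval, (b) holds for $k+1$.
\end{proof}

\section{A range without exceptions}\label{sec:every}

In high dimension a direct construction works for every parameter in a fixed proportion of \eqref{eq:range}. It rests on the fact that when $\la$ is close to $1$, the sum $\la^j+\la^{j'}$ depends almost only on $j+j'$.

\begin{thm}\label{thm:every}
If $d$ is sufficiently large, then $\Ss_\la$ has nonempty interior for every $\la\in(0,1)$ with $\la^d\ge d^{-1/20}$.
\end{thm}

\begin{proof}
Put $\beta=\log(1/\la)\le(\log d)/(20d)$ and
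\[
N=\lfloor\sqrt{d/\log d}\rfloor,\qquad W=9N,\qquad T=W\lceil d/N\rceil.
\]
For large $d$ we have $\la^{-T}\le d^{0.46}\le W/24$. Since $\beta W^2\le5$, we also have
\begin{equation}\label{eq:taylor}
|\la^j+\la^{j'}-2+\beta(j+j')|\le5\beta\qquad(0\le j,j'<W).
\end{equation}
Split the coordinates into $\lceil d/N\rceil$ groups of size at most $N$. In each period of $T$ positions, give every group its own window of $W$ consecutive positions, in the same order each time.

Let $y_0=(2-\beta W)/(1-\la^T)$, and let $I$ be the interval with centre $y_0$ and radius $\beta W/4$. Given $y\in I$, let $s$ be an integer nearest to $W-(y-y_0)/\beta$. By \eqref{eq:taylor}, for any $j,j'\in[0,W)$ with $j+j'=s$,
\[
\bigl|\la^{-T}(y-\la^j-\la^{j'})-y_0\bigr|\le6\beta\la^{-T}\le\beta W/4.
\]
Thus the new remainder again lies in $I$.

As $|s-W|\le W/2$, there are at least $W/4-1>2(N-1)$ disjoint pairs $j<j'$ in $[0,W)$ with sum $s$. The other members of the group occupy at most $2(N-1)$ positions, so one of these pairs is free. Hence all the coordinates can be expanded at once, with two digits each per period. By \eqref{eq:S}, $\Ss_\la\supset\prod_k\la^{t_k}I$, where $t_k$ is the start of the first window of coordinate $k$.
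\end{proof}

\section{Final remarks and open questions}\label{sec:final}

\noindent{\bf (1)} The attractor is a union of arbitrarily small copies of itself. So whenever it has interior points, it is the closure of its interior.

\smallskip
\noindent{\bf (2)} Let $d=2$ and $\om_2=(\sqrt5-1)/2$. It was conjectured in \cite{BMS} that the interior is nonempty for all $\la\in(\om_2,2/3)$ and empty for all $\la\in(1/\sqrt3,\om_2)$. Since $\la_2<\om_2$, Theorem~\ref{thm:main} gives the first statement for almost every $\la$ and refutes the second. We do not know whether the first holds for every $\la$. The words ``almost every'' cannot be dropped from the theorem, since $\Ss_{\om_2}$ is null \cite{BMS}.

\smallskip
\noindent{\bf (3)} The interval $((d+1)^{-1/d},\la_d]$ remains open. Near its left end the $d+1$ maps must be used with almost equal frequencies. Their entropy is then shared unequally among the coordinates, and our argument cannot pass the surplus of one coordinate to another.

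\medskip
\noindent\textbf{Conjecture.} For every $d\ge2$, the set $\Ss_\la$ has nonempty interior for almost every $\la>(d+1)^{-1/d}$.

\medskip
\noindent{\bf (4)} The exponent $1/20$ in Theorem~\ref{thm:every} has not been optimized, and by the volume bound it cannot exceed $1$. Can it be replaced by any number less than $1$?

\begin{thebibliography}{99}

\bibitem{BMS} D.~Broomhead, J.~Montaldi and N.~Sidorov, \emph{Golden gaskets: variations on the Sierpi\'nski sieve}, Nonlinearity \textbf{17} (2004), 1455--1480.

\bibitem{DP} P.~Delsarte and P.~Piret, \emph{Do most binary linear codes achieve the Goblick bound on the covering radius?}, IEEE Trans. Inform. Theory \textbf{32} (1986), 826--828.

\bibitem{FF} D.-J.~Feng and Z.~Feng, \emph{Typical self-affine sets with non-empty interior}, arXiv:2209.09126.

\bibitem{H1} M.~Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. \textbf{180} (2014), 773--822.

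\bibitem{H2} M.~Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy in $\BR^d$}, arXiv:1503.09043.

\bibitem{J} T.~Jordan, \emph{Dimension of fat Sierpi\'nski gaskets}, Real Anal. Exchange \textbf{31} (2005/06), 97--110.

\bibitem{JP} T.~Jordan and M.~Pollicott, \emph{Properties of measures supported on fat Sierpinski carpets}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 739--754.

\bibitem{MY} C.~G.~Moreira and J.-C.~Yoccoz, \emph{Stable intersections of regular Cantor sets with large Hausdorff dimensions}, Ann. of Math. \textbf{154} (2001), 45--96.

\bibitem{Pe} V.~V.~Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.

\bibitem{Pl} D.~Plante, \emph{On the interior of ``fat'' Sierpinski triangles}, Ph.D. thesis, Tufts University, 2012.

\bibitem{SSS} S.~Saglietti, P.~Shmerkin and B.~Solomyak, \emph{Absolute continuity of non-homogeneous self-similar measures}, Adv. Math. \textbf{335} (2018), 60--110.

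\bibitem{Sch} J.~Schmeling, \emph{Symbolic dynamics for $\beta$-shifts and self-normal numbers}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 675--694.

\bibitem{Sh} P.~Shmerkin, \emph{On the exceptional set for absolute continuity of Bernoulli convolutions}, Geom. Funct. Anal. \textbf{24} (2014), 946--958.

\bibitem{SS} P.~Shmerkin and B.~Solomyak, \emph{Absolute continuity of complex Bernoulli convolutions}, Math. Proc. Cambridge Philos. Soc. \textbf{161} (2016), 435--453.

\end{thebibliography}

\end{document}
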